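\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title[The type of time band algebras]{The type of time band algebras of generalized free fields}
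\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized free fields, time band algebras, type III factors, de Branges spaces}
\subjclass[2020]{Primary 81T05, 46L36; Secondary 46E22, 47B35}

\begin{abstract}
We study the von Neumann algebras which a generalized free field generates in finite time bands, for arbitrary two-point functions in ground and thermal states. Below the causal depth, the algebra is the injective factor of type $\III_1$ for all widths outside a meagre set of measure zero. Exceptional widths do occur. We construct fields with infinite causal depth and real analytic spectral density for which one of these algebras is a factor of type $\mathrm{I}_\infty$, or of type $\III_\lambda$ for any prescribed $\lambda\in[0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the von Neumann algebra
\begin{align}\label{eqnIntro}
 \cM_T = \bigl\lbrace \E^{\I O_j(f)} \,\big|\, j\in J,\ f\in C_c^\infty(-T,T) \text{ real-valued} \bigr\rbrace''
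\end{align}
generated in a time band by a generalized free field with components $O_j$, in a ground state or a thermal state. Such a field has scalar commutators and Gaussian correlations, but it need not satisfy an equation of motion, so that $\cM_T$ may depend on $T$. These fields describe large $N$ limits in holography. Leutheusser and Liu \cite{leli1}, \cite{leli2} proposed that time band algebras are of type $\III_1$ and that this property is responsible for sharp regions in the emergent bulk spacetime. Gesteau and Liu \cite{geli} use the algebras to define bulk regions when no geometry is known. They also introduced the causal depth, which up to a factor of two is the supremum $T_\ast$ of all $T$ for which $\cM_T$ is smaller than the algebra $\cM_\infty$ of all times. For a single component they identified it with the exponential type of a measure, a quantity characterized by Poltoratski \cite{pol}. The question arises whether $\cM_T$ is a factor of type $\III_1$ for $T<T_\ast$, whatever the two-point function is.

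For local relativistic fields, the type of local algebras was found by Araki \cite{ar2}, Fredenhagen \cite{fre} and Buchholz, D'Antoni and Fredenhagen \cite{bdf}. The general argument relies on a scaling limit at the edge of the region. For a time band, this edge lies in a bulk which is not given in advance and which can be as irregular as a Krein string \cite{dymc}. The type of $\cM_\infty$ in thermal states was treated by Furuya, Lashkari, Moosa and Ouseph \cite{flmo} and by Gesteau and Santilli \cite{gesa}. For finite bands, the type is read off from a smooth dual geometry in \cite{leli2} (see also \cite{nqtw} for the reconstruction of such geometries), and Lashkari, Leung, Moosa and Ouseph \cite{llmo} computed the modular data for conformal two-point functions. We have not found a result for finite bands and general two-point functions in the literature.

We answer the question as follows. For every field, with any number of components and at any temperature, $\cM_T$ is the injective factor of type $\III_1$ for all $T\in(0,T_\ast)$ outside a meagre set of Lebesgue measure zero (Theorem~\ref{thmMain}). No regularity or asymptotic behavior of the two-point function is assumed. On the other hand, the statement for every $T<T_\ast$ is false. There are fields with one component, $T_\ast=\infty$ and a real analytic spectral density for which $\cM_1$ is a prescribed infinite tensor product of oscillators (Theorem~\ref{thmExc}). In particular, the types $\mathrm{I}_\infty$ and $\III_\lambda$, $0\leq\lambda<1$, all occur. Types other than $\III_1$ have been discussed in holography by Herderschee and Kudler-Flam \cite{hekf}, where they are caused by a Hagedorn tower of fields.

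Both proofs work with the chain of spaces spanned by transforms of test functions with support in an interval. In the scalar case, these spaces are the subject of the theory of Krein and de Branges \cite{dB}, \cite{dymc}. As in \cite{fre}, we obtain the modular spectrum from a short distance limit. However, we do not have to assume that such a limit exists. It is forced, at almost every point of the chain and along a suitable sequence of scales, by the monotonicity of the norms of certain reproducing kernels.

Section~\ref{secGFF} describes the fields and reduces the problem to the study of a self-adjoint contraction $D_T$. Its kernel and its spectrum are found for almost every $T$ in Sections~\ref{secCenter} and~\ref{secSpec}, and Section~\ref{secType} draws the conclusion about the type. In Section~\ref{secPW} we compute $D_1^2$ for a class of measures which embed a Paley--Wiener space isometrically, and in Section~\ref{secExc} we use this to construct the exceptional algebras. The known facts about Araki--Woods factors on which we rely are stated in the appendix.

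Throughout, inner products are linear in the second argument and $\sigma(\,\cdot\,)$ denotes the spectrum. The Fourier transform is $\hat f(\omega)=\int_\R f(s)\E^{\I\omega s}ds$, and $\cP_T$ is the set of Fourier transforms of functions in $C_c^\infty(-T,T)$. By a trigonometric polynomial we mean a finite linear combination of functions $x\mapsto\E^{\I sx}$ with arbitrary real $s$.

\section{Generalized free fields}\label{secGFF}

Completing the test functions of a stationary Hermitian field with respect to its symmetrized two-point function leads to the following data, which we take as our starting point.

\begin{hypothesis}\label{hypGFF} \quad
\begin{enumerate}
 \item $\cH$ is a separable complex Hilbert space with a conjugation $C$, and $U(s)=\E^{\I sA}$ is a strongly continuous unitary group which commutes with $C$.
 \item The linear maps $\phi_j:C_c^\infty(\R)\rightarrow\cH$, $j\in J$, satisfy
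 \begin{align*}
  \phi_j(\bar f)=C\phi_j(f), \qquad \phi_j(f(\,\cdot-s))=U(s)\phi_j(f),
 \end{align*}
 and their ranges span a dense subspace.
 \item The kernel of $A$ is trivial.
\end{enumerate}
\end{hypothesis}

The index $j$ accounts for different species as well as for smearing in space. The last condition removes zero modes, which commute with all fields. A \emph{scalar field} is given by an even tempered measure $\mu$ on $\R$ with $\mu(\lbrace0\rbrace)=0$. In this case $\cH=L^2(\R;\mu)$, the operator $A$ is multiplication by $\omega$, the conjugation is $CF(\omega)=\overline{F(-\omega)}$ and $\phi(f)=\hat f$.

Fix an inverse temperature $\beta\in(0,\infty]$ and set
\begin{align*}
 h(\omega)=\tanh(\beta\omega/2) \quad\text{if }\beta<\infty, \qquad h(\omega)=\sgn(\omega) \quad\text{if }\beta=\infty.
\end{align*}
The KMS condition (the ground state condition if $\beta=\infty$) says that the full two-point function on $K=\lbrace F\in\cH\,|\,CF=F\rbrace$ is $\spr{F}{(1+h(A))G}$. Since $Ch(A)C=-h(A)$, the map $F\mapsto(1+h(A))^{1/2}F$ is a real linear isometry on $K$. It yields Weyl operators $W(F)$, $F\in K$, on the symmetric Fock space over the closure of the range of $1+h(A)$. They depend strongly continuously on $F$ and satisfy
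\begin{align}\label{eqnWeyl}
 W(F)W(G)=\E^{-\I\im\spr{F}{h(A)G}}W(F+G), \qquad \spr{\Omega}{W(F)\Omega}=\E^{-\|F\|^2/2},
\end{align}
where $\Omega$ is the Fock vacuum. The operator $\E^{\I O_j(f)}$ in~\eqref{eqnIntro} is $W(\phi_j(f))$.

Let $B(a,b)$ be the closed linear span of all $\phi_j(f)$ with $f\in C_c^\infty(a,b)$, and let $P(a,b)$ be the orthogonal projection onto it. These spaces increase with the interval and
\begin{align*}
 U(s)B(a,b)=B(a+s,b+s).
\end{align*}
We abbreviate $B_T=B(-T,T)$ and $P_T=P(-T,T)$, so that $\cM_T$ is generated by the operators $W(F)$ with $F\in K\cap B_T$. Distinct closed real subspaces generate distinct algebras \cite{ar1}, and hence
\begin{align*}
 T_\ast=\sup\lbrace T>0\,|\,B_T\not=\cH\rbrace\in[0,\infty],
\end{align*}
where the supremum of the empty set is zero. The central object of this article is the self-adjoint contraction
\begin{align}
 D_T=P_Th(A)|_{B_T}
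\end{align}
in $B_T$. As $CD_TC=-D_T$, its spectrum is symmetric. Denote by $\fh_T$ its spectral subspace for $(0,1]$ and set
\begin{align*}
 \Lambda_T=(1-D_T)(1+D_T)^{-1} \quad\text{in }\fh_T.
\end{align*}
The following reduction to the factors $\cA(\Lambda)$ of Appendix~\ref{appAW} is standard (compare \cite{figu}).

\begin{lemma}\label{lemReduce}
If $\ker(D_T)=\lbrace0\rbrace$, then $\cM_T$ is isomorphic to $\cA(\Lambda_T)$.
\end{lemma}

\begin{proof}
Split off the Fock space over the closed complex span of the one-particle vectors coming from $K\cap B_T$. The algebra $\cM_T$ acts only on this tensor factor, in which the vacuum is cyclic. Thus $\cM_T$ is the algebra of the GNS representation determined by~\eqref{eqnWeyl} on $K\cap B_T$. Every $F$ in this space has a unique representation $F=F_++CF_+$ with $F_+\in\fh_T$. With $f=2D_T^{1/2}F_+$, and similarly for $G$, one has
\begin{align*}
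 \im\spr{F}{h(A)G}=2\im\spr{F_+}{D_TG_+}=\tfrac12\im\spr{f}{g}, \qquad \tfrac12\|F\|^2=\tfrac14\|D_T^{-1/2}f\|^2.
\end{align*}
Since $D_T^{-1}=(1+\Lambda_T)(1-\Lambda_T)^{-1}$ in $\fh_T$, these are the relations~\eqref{eqnAW}.
\end{proof}

When $T$ is varied, we extend $D_T$ by zero to all of $\cH$, but $\ker(D_T)$ always means the kernel in $B_T$. The orthogonal projection onto this kernel is the strong limit
\begin{align}\label{eqnQ}
 Q_T=\lim_{k\rightarrow\infty}(1-D_T^2)^kP_T.
\end{align}
The projections $P_T$ increase with $T$ and $\cH$ is separable. Therefore $T\mapsto P_T$ and $T\mapsto D_T$ are strongly continuous outside a countable set $N$. In particular, $T\mapsto Q_T$ is strongly measurable.

\section{Centers of time band algebras}\label{secCenter}

Real vectors in $\ker(D_T)$ give rise to central elements of $\cM_T$. We will show that an average of such vectors over $T$ has zero energy.

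\begin{proposition}\label{propCenter}
For almost every $T>0$ one has $\ker(D_T)=\lbrace0\rbrace$.
\end{proposition}

\begin{proof}
Fix $G\in\cH$ and set $F_T=Q_TG$, so that $F_T\in B_T$ and $h(A)F_T\perp B_T$. Then
\begin{align}\label{eqnVanish}
 \spr{h(A)F_{T'}}{U(s)F_T}=0 \quad\text{if }s=0\text{ or }|s|<|T-T'|.
\end{align}
Indeed, for $T\leq T'$ we have $U(s)F_T\in B_{T'}$. For $T>T'$ the inner product equals $\spr{U(-s)F_{T'}}{h(A)F_T}$ and $U(-s)F_{T'}\in B_T$.

Now let $0<a<b<\infty$ and consider
\begin{align*}
 F=\int_a^bF_T\,dT, \qquad c(s)=\spr{h(A)F}{U(s)F}.
\end{align*}
By~\eqref{eqnVanish}, $c(s)$ is the integral of $\spr{h(A)F_{T'}}{(U(s)-1)F_T}$ over the part of $(a,b)^2$ where $|T-T'|\leq|s|$. This gives
\begin{align*}
 |c(s)|\leq2|s|\,\|G\|\int_a^b\|(U(s)-1)F_T\|\,dT.
\end{align*}
The last integral is bounded and tends to zero as $s\rightarrow0$, by dominated convergence. If $E_F$ denotes the spectral measure of $A$ in the vector $F$, it follows that
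\begin{align*}
 \int_\R\omega h(\omega)\frac{y^2}{y^2+\omega^2}\,dE_F(\omega)=y^2\int_0^\infty\E^{-ys}\im c(s)\,ds\rightarrow0
\end{align*}
as $y\rightarrow\infty$. But the integrand on the left is positive for $\omega\not=0$ and increases with $y$. Hence $E_F$ is concentrated at zero, which means that $F=0$. Since $a$ and $b$ were arbitrary, $Q_TG=0$ for almost every $T$. It remains to let $G$ run through a countable dense set.
\end{proof}

\section{Modular spectrum}\label{secSpec}

The aim of this section is to show that $\sigma(D_T)=[-1,1]$ for almost every $T\in(0,T_\ast)$. We are free to reverse the direction of time, that is, to replace $A$ by $-A$ and $\phi_j(f)$ by $\phi_j(f(-\,\cdot\,))$. This preserves Hypothesis~\ref{hypGFF} and the spaces $B_T$, and only changes the sign of $D_T$. Let us fix $L\in(0,2T_\ast)$.

\begin{lemma}\label{lemEdge}
Possibly after reversing time, there is a vector $g\perp B(-L,0)$ which is not orthogonal to $B(-\eps,\eps)$ for any $\eps>0$.
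\end{lemma}

\begin{proof}
Choose a non-zero $g_0\perp B_{L/2}$ and let $Z$ be the closed set of all $s\in\R$ such that $g_0$ is not orthogonal to $B(s-\eps,s+\eps)$ for any $\eps>0$. A partition of unity shows that $g_0\perp B(a,b)$ whenever $(a,b)$ does not meet $Z$. Thus $Z$ is not empty. It is disjoint from $(-L/2,L/2)$, and so we may assume that it meets $[L/2,\infty)$. If $b$ is its smallest point in this half-line, then $g=U(-b)g_0$ has the required properties.
\end{proof}

With this vector $g$ we define, for $y>0$ and $0<\ell\leq L$,
\begin{align*}
 v_y=\int_0^\infty\E^{-yu}U(-u)g\,du, \qquad n_y(\ell)=\|P(-\ell,0)v_y\|.
\end{align*}
The function $n_y$ is non-decreasing and bounded by $\|g\|/y$. Because $g\perp B(-L,0)$, we have
\begin{align}\label{eqnEigen}
 \spr{v_y}{U(-s)F}=\int_s^\infty\E^{-yu}\spr{g}{U(u-s)F}\,du=\E^{-ys}\spr{v_y}{F}
\end{align}
for $F\in B(-\ell,0)$ and $0\leq s\leq L-\ell$. For a scalar field, this says that $P(-\ell,0)v_y$ acts as a multiple of the reproducing kernel at the point $-\I y$. The next lemma states that $n_y$ is almost constant on the scale $1/y$ near a typical point.

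\begin{lemma}\label{lemFlat}
For almost every $\ell\in(0,L)$ there is a sequence $y_k\rightarrow\infty$ such that for each $s>0$
\begin{align}\label{eqnFlat}
 \lim_{k\rightarrow\infty}\frac{n_{y_k}(\ell+s/y_k)}{n_{y_k}(\ell-s/y_k)}=1,
\end{align}
the denominators being positive for large $k$.
\end{lemma}

\begin{proof}
Fix $\ell_0\in(0,L)$. We first claim that
\begin{align}\label{eqnLimsup}
 \limsup_{y\rightarrow\infty}\frac{\ln n_y(\ell_0)}{y}=0.
\end{align}
Otherwise $n_y(\ell_0)=O(\E^{-\eps y})$ for some $\eps\in(0,\ell_0)$. For $F\in B(-\eps,0)$, the Laplace transform $\spr{v_y}{F}$ of the bounded function $u\mapsto\spr{g}{U(u)F}$ is then $O(\E^{-\eps y})$ as well. Hence the entire function
\begin{align*}
 z\mapsto\int_0^\eps\E^{z(\eps-u)}\spr{g}{U(u)F}\,du
\end{align*}
of exponential type is bounded on the positive axis and in the closed left half-plane. By the Phragm\'en--Lindel\"of principle it is constant, and it vanishes since it tends to zero at $-\infty$. Thus $\spr{g}{U(\eps/2)F}=0$ for all $F\in B(-\eps,0)$, contradicting Lemma~\ref{lemEdge}.

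In view of~\eqref{eqnLimsup} and $n_y(L)\leq\|g\|/y$, we can choose $y_k\geq k^2$ such that $n_{y_k}(\ell_0)>0$ and
\begin{align*}
 \ln n_{y_k}(L)-\ln n_{y_k}(\ell_0)\leq k^{-3}y_k.
\end{align*}
With $r_k=k/y_k$ and $k$ large, monotonicity of $n_{y_k}$ gives
\begin{align*}
 \int_{\ell_0+r_k}^{L-r_k}\ln\frac{n_{y_k}(\ell+r_k)}{n_{y_k}(\ell-r_k)}\,d\ell\leq2r_k\bigl(\ln n_{y_k}(L)-\ln n_{y_k}(\ell_0)\bigr)\leq\frac{2}{k^2}.
\end{align*}
The integrands are non-negative and the bounds are summable. So the integrands tend to zero for almost every $\ell\in(\ell_0,L)$. This implies~\eqref{eqnFlat}, because $s/y_k\leq r_k$ for large $k$. Finally, we let $\ell_0$ tend to zero along a sequence.
\end{proof}

The short distance limit will turn out to be the following model. Let $H$ be the $L^2$ space of the probability measure $\pi^{-1}(1+x^2)^{-1}dx$ on $\R$, whose Fourier transform is $\E^{-|s|}$. The trigonometric polynomials are dense in $H$. Denote by $\Pi$ the orthogonal projection onto the closed span of the functions $\E^{-\I sx}$, $s\geq0$, so that
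\begin{align}\label{eqnPi}
 \Pi\,\E^{-\I sx}=\E^{-\I sx}, \qquad \Pi\,\E^{\I sx}=\E^{-s}, \qquad s\geq0.
\end{align}
The Cayley transform carries the range of $\Pi$ onto the Hardy space of the disc. By the theorem of Hartman and Wintner \cite{hawi}, the spectrum of a Toeplitz operator with bounded real symbol is the interval between the essential infimum and the essential supremum of the symbol. Therefore the operator $f\mapsto\Pi(\sgn\cdot f)$ in the range of $\Pi$ has spectrum $[-1,1]$.

\begin{proposition}\label{propSpec}
For almost every $T\in(0,T_\ast)$ one has $\sigma(D_T)=[-1,1]$.
\end{proposition}

\begin{proof}
Since $L<2T_\ast$ is arbitrary, it suffices to consider $T=\ell/2$ with $\ell$ and $y_k$ as in Lemma~\ref{lemFlat}. Write $P=P(-\ell,0)$. By means of $U(-T)$, the operator $D_T$ is unitarily equivalent to $D=Ph(A)|_{B(-\ell,0)}$.

Fix $s\geq0$, set $s_k=s/y_k$ and introduce, for large $k$, the unit vectors
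\begin{align*}
 e_k=\frac{Pv_{y_k}}{n_{y_k}(\ell)}, \qquad e_k^\pm=\frac{P(-(\ell\pm s_k),0)v_{y_k}}{n_{y_k}(\ell\pm s_k)}.
\end{align*}
As the projections are nested, we have
\begin{align*}
 \spr{e_k}{e_k^-}=\frac{n_{y_k}(\ell-s_k)}{n_{y_k}(\ell)}, \qquad \spr{e_k^+}{e_k}=\frac{n_{y_k}(\ell)}{n_{y_k}(\ell+s_k)},
\end{align*}
and hence $e_k^\pm-e_k\rightarrow0$ by~\eqref{eqnFlat}. The vector $U(-s_k)e_k^-$ lies in $B(-\ell,0)$. Moreover, for $F\in B(-\ell,0)$ the vector $U(-s_k)F$ lies in $B(-\ell-s_k,0)$, so that~\eqref{eqnEigen} yields
\begin{align*}
 \spr{U(s_k)e_k^+}{F}=\frac{\spr{v_{y_k}}{U(-s_k)F}}{n_{y_k}(\ell+s_k)}=\E^{-s}\frac{n_{y_k}(\ell)}{n_{y_k}(\ell+s_k)}\spr{e_k}{F}.
\end{align*}
We conclude that
\begin{align}\label{eqnLimit}
 (1-P)U(-s/y_k)e_k\rightarrow0, \qquad PU(s/y_k)e_k-\E^{-s}e_k\rightarrow0
\end{align}
for every $s\geq0$.

For a bounded Borel function $f$ on $\R$ put $J_kf=f(A/y_k)e_k$. Comparing~\eqref{eqnLimit} with~\eqref{eqnPi} shows that
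\begin{align}\label{eqnInter}
 PJ_kp-J_k\Pi p\rightarrow0
\end{align}
for every trigonometric polynomial $p$. It also follows from~\eqref{eqnLimit} that $\spr{e_k}{U(s/y_k)e_k}$ tends to $\E^{-|s|}$ for all real $s$. By L\'evy's continuity theorem, the spectral measures of $A/y_k$ in the vectors $e_k$ converge weakly to $\pi^{-1}(1+x^2)^{-1}dx$. Consequently $\|J_kf\|\rightarrow\|f\|_H$ if $f$ is bounded and piecewise continuous. The functions $h(y_kx)-\sgn(x)$ are uniformly bounded and tend to zero uniformly outside each neighborhood of the origin. Since the limit measure has no atom, we obtain for such $f$ that
\begin{align}\label{eqnSign}
 h(A)J_kf-J_k(\sgn\cdot f)\rightarrow0.
\end{align}

Now let $d\in[-1,1]$ and $\eps>0$. There are trigonometric polynomials $f=\Pi f$ and $p$ with
\begin{align*}
 \|f\|_H=1, \qquad \|\Pi(\sgn\cdot f)-df\|_H<\eps, \qquad \|\sgn\cdot f-p\|_H<\eps.
\end{align*}
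In the decomposition
\begin{align*}
 Ph(A)J_kf-dJ_kf=P\bigl(h(A)J_kf-J_kp\bigr)+\bigl(PJ_kp-J_k\Pi p\bigr)+J_k(\Pi p-df),
\end{align*}
the norms of the three terms have upper limits at most $\eps$, $0$ and $2\eps$, by~\eqref{eqnSign} and~\eqref{eqnInter}. The vectors $F_k=PJ_kf\in B(-\ell,0)$ satisfy $F_k-J_kf\rightarrow0$ by~\eqref{eqnInter}. Hence $\|F_k\|\rightarrow1$ and $\limsup_k\|(D-d)F_k\|\leq3\eps$. As $\eps$ was arbitrary, $d$ belongs to $\sigma(D)$.
\end{proof}

\section{Type of time band algebras}\label{secType}

Our first main result follows by combining the two preceding sections.

\begin{theorem}\label{thmMain}
Assume Hypothesis~\ref{hypGFF} and let $\beta\in(0,\infty]$. There is an $F_\sigma$ set $\mathcal{E}$ of Lebesgue measure zero such that $\cM_T$ is the injective factor of type $\III_1$ for every $T\in(0,T_\ast)\backslash\mathcal{E}$. In particular, $\mathcal{E}$ is meagre.
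\end{theorem}

\begin{proof}
Let $\mathcal{G}$ be the set of all $T\in(0,T_\ast)\backslash N$ with $\ker(D_T)=\lbrace0\rbrace$ and $\sigma(D_T)=[-1,1]$. For $T\in\mathcal{G}$ the spectrum of $\Lambda_T$ is $[0,1]$, and the claim about $\cM_T$ follows from Lemma~\ref{lemReduce} and Lemma~\ref{lemIII1}. By Propositions~\ref{propCenter} and~\ref{propSpec}, the set $\mathcal{E}=(0,T_\ast)\backslash\mathcal{G}$ has measure zero. For $d\in\R$ and $G\in\cH$, the non-negative functions
\begin{align*}
 T\mapsto\inf_{\|F\|=1}\|(D_T-d)F\|, \qquad T\mapsto\|Q_TG\|=\inf_{k}\|(1-D_T^2)^kP_TG\|
\end{align*}
are upper semicontinuous outside the countable set $N$. The set $\mathcal{G}$ is their common zero set in $(0,T_\ast)\backslash N$, where $d$ runs through the rationals in $[-1,1]$ and $G$ through a countable dense set. Thus $\mathcal{G}$ is a $G_\delta$ set. The last claim holds because closed sets of measure zero are nowhere dense.
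\end{proof}

For $T>T_\ast$ we have $\cM_T=\cM_\infty$. In a ground state $\Lambda_T$ then vanishes, so that this algebra is of type I. Hence the causal depth can be read off from the types alone.

\begin{corollary}
If $\beta=\infty$, then $T_\ast$ is the supremum of all $T$ for which $\cM_T$ is of type $\III_1$.
\end{corollary}

\begin{remark}
Theorem~\ref{thmMain} also holds for fermionic fields. Here the inner product of $\cH$ is the anticommutator and the two-point function is $\frac12\spr{F}{(1+h(A))G}$, so the operator $D_T$ is the same. For $T\in\mathcal{G}$, the state on the band is the gauge invariant quasi-free state of the CAR algebra over $\fh_T$ with density $(1-D_T)/2$. By \cite{post} it is quasi-equivalent to a product state whose one-particle eigenvalues are dense in $[0,1/2]$, and such a state generates the injective factor of type $\III_1$ by \cite{arwo2}.
\end{remark}

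\section{Paley--Wiener spaces}\label{secPW}

From now on we deal with scalar fields. We use de Branges' construction \cite{dB} of measures $\mu$ for which a given space of entire functions, here a Paley--Wiener space, is isometrically contained in $L^2(\R;\mu)$. The formulas are those of a canonical system which is free on $(0,1)$ and has Weyl function $q$ beyond this interval (see \cite{rem}). We verify directly what we need.

Let $\nu$ be a non-zero even measure on $\R$ with $\nu(\lbrace0\rbrace)=0$ and $\int(1+\omega^2)^{-1}d\nu<\infty$. For non-real $z$ set
\begin{align*}
 q(z)=\int_\R\frac{z\,d\nu(\omega)}{\omega^2-z^2}, \qquad \psi(z)=\frac{1}{\cos z-q(z)\sin z}, \qquad m(z)=(\sin z+q(z)\cos z)\psi(z).
\end{align*}
Then $q$ is an odd Herglotz--Nevanlinna function, and $q(\I y)=\I p(y)$ for $y>0$, where
\begin{align*}
 p(y)=\int_\R\frac{y\,d\nu(\omega)}{\omega^2+y^2}>0.
\end{align*}
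The identity
\begin{align*}
 \frac{m(z)-\I}{m(z)+\I}=\E^{2\I z}\,\frac{q(z)-\I}{q(z)+\I}
\end{align*}
shows that $m$ is an odd Herglotz--Nevanlinna function too, with
\begin{align}\label{eqnmAsym}
 m(z)-\I=O(\E^{-2\im z}), \quad \im z\geq1.
\end{align}
Hence $m(z)=\int z(\omega^2-z^2)^{-1}d\mu(\omega)$ for an even measure $\mu$ with $\int(1+\omega^2)^{-1}d\mu<\infty$. There is no atom at zero, because $yp(y)\rightarrow0$ and thus $ym(\I y)\rightarrow0$ as $y\downarrow0$. We consider the scalar field given by $\mu$, for which $B_T$ is the closure of $\cP_T$ in $L^2(\R;\mu)$. For non-real $z$ we write
\begin{align*}
 r_z(\omega)=\frac{1}{\omega-z}, \qquad \eta_z=(1-P_1)r_z.
\end{align*}

\begin{lemma}\label{lemPW}
The space $B_1$ consists of the entire functions
\begin{align}\label{eqnPW}
 F(\omega)=\int_0^1f_1(x)\cos(\omega x)+f_2(x)\sin(\omega x)\,dx, \quad f_1,\,f_2\in L^2(0,1),
\end{align}
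and $\|F\|^2=\|f_1\|^2+\|f_2\|^2$. Moreover, $\eta_z\mapsto\psi(z)r_z$ extends to a linear isometry $V$ from the closed span of the vectors $\eta_z$ into $L^2(\R;\nu)$.
\end{lemma}

\begin{proof}
For $G\in\cP_2$ and $\im z>0$ we claim that
\begin{align}\label{eqnContour}
 \int_\R\frac{G(\omega)}{\omega-z}\,d\mu(\omega)=\frac1\pi\int_\R\frac{G(\omega)}{\omega-z}\,d\omega+(m(z)-\I)G(z).
\end{align}
Indeed, the regularized Cauchy transform of $d\mu-d\omega/\pi$ is $\tilde m(\zeta)=m(\zeta)-\I\sgn(\im\zeta)$. By Cauchy's formula and Fubini's theorem, the difference of the two integrals equals
\begin{align*}
 \frac{1}{2\pi\I}\left(\int_{\R+\I\delta}-\int_{\R-\I\delta}\right)\frac{G(\zeta)\tilde m(\zeta)}{\zeta-z}\,d\zeta, \quad 0<\delta<\im z.
\end{align*}
We have $|G(\zeta)|\leq\mathrm{const}\cdot\E^{a|\im\zeta|}(1+|\zeta|)^{-4}$ for some $a<2$. So~\eqref{eqnmAsym} allows us to move both lines to infinity, and only the residue at $z$ remains.

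Taking $G(\zeta)=(\zeta-z)F(\zeta)\overline{F(\bar\zeta)}$ with $F\in\cP_1$ gives $\|F\|^2=\pi^{-1}\int|F|^2d\omega$. The first claim now follows from Plancherel's theorem. Taking $G=F\in\cP_1$, written as in~\eqref{eqnPW}, we get
\begin{align*}
 \spr{r_{\bar z}}{F}=\int_0^1f_1(x)\Psi_1(x,z)+f_2(x)\Psi_2(x,z)\,dx,
\end{align*}
where
\begin{align*}
 \Psi_1(x,z)=m(z)\cos(zx)-\sin(zx), \qquad \Psi_2(x,z)=\cos(zx)+m(z)\sin(zx).
\end{align*}
As $B_1$ is invariant under pointwise complex conjugation, $P_1r_z$ corresponds to the pair $\Psi_1(\,\cdot\,,z)$, $\Psi_2(\,\cdot\,,z)$ for all non-real $z$. These functions satisfy $\Psi_1'=-z\Psi_2$ and $\Psi_2'=z\Psi_1$. Their values are $m(z)$, $1$ at $x=0$ and $q(z)\psi(z)$, $\psi(z)$ at $x=1$. Integrating the derivative of $\Psi_1(x,z)\overline{\Psi_2(x,w)}-\Psi_2(x,z)\overline{\Psi_1(x,w)}$ thus yields
\begin{align*}
 (z-\bar w)\spr{P_1r_w}{P_1r_z}=m(z)-\overline{m(w)}-\psi(z)\overline{\psi(w)}\bigl(q(z)-\overline{q(w)}\bigr).
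\end{align*}
Since $(z-\bar w)\spr{r_w}{r_z}=m(z)-\overline{m(w)}$, we end up with
\begin{align*}
 \spr{\eta_w}{\eta_z}=\psi(z)\overline{\psi(w)}\,\frac{q(z)-\overline{q(w)}}{z-\bar w}=\spr{\psi(w)r_w}{\psi(z)r_z}_{L^2(\R;\nu)}
\end{align*}
for $z\not=\bar w$. By continuity, the outer terms also agree for $z=\bar w$.
\end{proof}

We identify the even functions in $B_1$ isometrically with $L^2(0,1)$ by means of
\begin{align}\label{eqnEven}
 F(\omega)=\int_0^1f(x)\cos(\omega(1-x))\,dx.
\end{align}
For $x\in(0,1)$ and $y$, $\omega>0$ define
\begin{align*}
 \Gamma(x,y)=\frac{\cosh((1-x)y)}{\cosh y+p(y)\sinh y}, \qquad \gamma_\omega(x)=\frac2\pi\int_0^\infty\Gamma(x,y)\frac{\omega\,dy}{\omega^2+y^2},
\end{align*}
and note the bounds
\begin{align}\label{eqnBounds}
 0\leq\Gamma(x,y)\leq\min(1,2\E^{-xy}), \qquad 0\leq\gamma_\omega(x)\leq1.
\end{align}

\begin{proposition}\label{propY}
If $\beta=\infty$, then the restriction of $D_1^2$ to the even functions is $1-Y$, where
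\begin{align}\label{eqnY}
 \spr{f}{Yf}=\int_\R|\spr{\gamma_{|\omega|}}{f}|^2\,d\nu(\omega), \quad f\in L^2(0,1).
\end{align}
\end{proposition}

\begin{proof}
Let $F$ be as in~\eqref{eqnEven}. Multiplication by $\sgn$ is unitary, so we have to show that $\|(1-P_1)(\sgn\cdot F)\|^2$ is the integral in~\eqref{eqnY}. The functions
\begin{align*}
 S_k(\omega)=\frac1\pi\int_{1/k}^kr_{\I y}(\omega)+r_{-\I y}(\omega)\,dy=\frac2\pi\int_{1/k}^k\frac{\omega\,dy}{\omega^2+y^2}
\end{align*}
are bounded by one and converge pointwise to $\sgn$. The difference quotient $(F-F(z))r_z$ belongs to the Paley--Wiener space $B_1$, and hence $(1-P_1)(r_zF)=F(z)\eta_z$. Both $F$ and $\psi$ are even, which gives
\begin{align*}
 V(1-P_1)(S_kF)(\omega)=\frac2\pi\int_{1/k}^kF(\I y)\psi(\I y)\frac{\omega\,dy}{\omega^2+y^2}.
\end{align*}
The left-hand side converges in $L^2(\R;\nu)$ to $V(1-P_1)(\sgn\cdot F)$. Because of the identity $F(\I y)\psi(\I y)=\int_0^1f(x)\Gamma(x,y)dx$, the right-hand side converges to $\sgn(\omega)\spr{\gamma_{|\omega|}}{f}$ for every $\omega\not=0$.
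\end{proof}

\section{Exceptional time bands}\label{secExc}

We now take for $\nu$ a weak continuous background together with a lacunary sequence of point masses. Each pair of masses acts as an oscillator which is damped by the field on $(0,1)$, as in the model of Caldeira and Leggett \cite{cale}, and the strength of the damping controls one eigenvalue of $\Lambda_1$. The factors $\cR((\lambda_n))$ are defined in Appendix~\ref{appAW}.

\begin{theorem}\label{thmExc}
Let $(\lambda_n)_{n\in\N}$ be a sequence in $(0,1)$ with $\sup_n\lambda_n<1$. There is a scalar field, whose measure $\mu$ has a real analytic density, such that $T_\ast=\infty$ and $\cM_1$ is isomorphic to $\cR((\lambda_n))$ for every $\beta\in(0,\infty]$.
\end{theorem}

\begin{proof}
\emph{Step 1: Coupling constants.} For $c>0$ consider the function
\begin{align*}
 \chi_c(\xi)=\frac{2\sqrt c}{\pi}\int_0^\infty\frac{\E^{-\xi v}\,dv}{1+cv+v^2}, \quad \xi>0.
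\end{align*}
After the substitution $v\mapsto v/c$, its norm in $L^2(0,\infty)$ is given by
\begin{align*}
 \|\chi_c\|^2=\frac{4}{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{dv\,dw}{(v+w)(1+v+v^2/c^2)(1+w+w^2/c^2)}.
\end{align*}
This expression is continuous and strictly increasing in $c$. It tends to zero as $c\rightarrow0$, and as $c\rightarrow\infty$ it tends to
\begin{align*}
 \frac{4}{\pi^2}\int_0^\infty\frac{\ln v}{v^2-1}\,dv=1.
\end{align*}
Set $\kappa_n=4\lambda_n(1+\lambda_n)^{-2}$ and define $c_n$ by $\|\chi_{c_n}\|^2=\kappa_n$. As $\sup_n\kappa_n<1$, the number $\bar c=\sup_nc_n$ is finite. Fix $\eps>0$ with $4\eps<1-\sup_n\kappa_n$, and choose unit vectors $\tilde u_n\in L^2(0,\infty)$ supported in compact intervals $[a_n,b_n]\subset(0,\infty)$ such that
\begin{align*}
 \|\chi_{c_n}-\sqrt{\kappa_n}\,\tilde u_n\|\leq2^{-n-1}\eps, \quad n\in\N.
\end{align*}

\emph{Step 2: Frequencies.} Given numbers with $\omega_0=1$ and $\omega_n\geq2\omega_{n-1}$, we apply Section~\ref{secPW} to the measure
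\begin{align*}
 \nu=\nu_0+\sum_{n=1}^\infty\frac{c_n\omega_n}{2}(\delta_{\omega_n}+\delta_{-\omega_n}), \qquad d\nu_0(\omega)=\frac{\eps\,d\omega}{\pi(1+\omega^2)},
\end{align*}
for which
\begin{align*}
 p(y)=\frac{\eps}{1+y}+\sum_{n=1}^\infty\frac{c_n\omega_ny}{\omega_n^2+y^2}.
\end{align*}
Put $\rho_n=\min(\omega_n/\omega_{n-1},\omega_{n+1}/\omega_n)\leq\omega_n$. Estimating the terms with index $k<n$ by $\bar c\,\omega_k/y$ and those with index $k>n$ by $\bar c\,y/\omega_k$, we find that
\begin{align}\label{eqnp}
 0\leq p(\omega_nv)-\frac{c_nv}{1+v^2}\leq\frac{\eps+2\bar c}{\rho_n}\left(v+\frac1v\right), \quad v>0.
\end{align}
Let $g_n=\sqrt{c_n\omega_n}\,\gamma_{\omega_n}$ and consider the rescaled function
\begin{align*}
 \tilde g_n(\xi)=\frac{g_n(\xi/\omega_n)}{\sqrt{\omega_n}}=\frac{2\sqrt{c_n}}{\pi}\int_0^\infty\Gamma(\xi/\omega_n,\omega_nv)\frac{dv}{1+v^2}, \quad 0<\xi<\omega_n,
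\end{align*}
extended by zero to $(0,\infty)$. Keep $n$ fixed and vary the frequencies in any way such that $\rho_n\rightarrow\infty$. Then~\eqref{eqnp} shows that
\begin{align*}
 \Gamma(\xi/\omega_n,\omega_nv)\rightarrow\E^{-\xi v}\,\frac{1+v^2}{1+c_nv+v^2},
\end{align*}
and by~\eqref{eqnBounds} the left-hand side is at most $2\E^{-\xi v}$. The function $\xi\mapsto\int_0^\infty\E^{-\xi v}(1+v^2)^{-1}dv$ is square integrable, so $\tilde g_n\rightarrow\chi_{c_n}$ in $L^2(0,\infty)$ by dominated convergence. Consequently there is a number $R_n$, independent of the frequencies, such that $\rho_n\geq R_n$ implies $\|\tilde g_n-\chi_{c_n}\|\leq2^{-n-1}\eps$.

We now choose $\omega_n\notin\pi\Z$ recursively, growing so fast that $\rho_n\geq R_n$ for all $n$ and that the intervals $[a_n/\omega_n,b_n/\omega_n]$ are disjoint subsets of $(0,1)$. The functions $u_n(x)=\sqrt{\omega_n}\,\tilde u_n(\omega_nx)$ are then orthonormal in $L^2(0,1)$ and
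\begin{align*}
 \|g_n-\sqrt{\kappa_n}\,u_n\|\leq2^{-n}\eps, \quad n\in\N.
\end{align*}
According to~\eqref{eqnY}, the operator $Y$ is the sum of $\sum_n\spr{g_n}{\cdot\,}g_n$ and the contribution of $\nu_0$. The latter is a non-negative operator with trace at most $\nu_0(\R)=\eps$, by~\eqref{eqnBounds}. In the trace norm we therefore have
\begin{align}\label{eqnTrace}
 \|Y-Y'\|_1\leq\eps+\sum_{n=1}^\infty3\cdot2^{-n}\eps=4\eps, \qquad Y'=\sum_{n=1}^\infty\kappa_n\spr{u_n}{\cdot\,}u_n.
\end{align}
In particular, $\|Y\|<1$.

\emph{Step 3: The algebra.} The operator $D_1$ interchanges even and odd functions. Let $Z_\beta$ be its part from the even to the odd functions, so that $Z_\beta^\ast$ is the other part. If $F\in B_1$ is odd and non-zero, then $F/\omega$ belongs to $B_1$ and
\begin{align*}
 \spr{F/\omega}{D_1F}=\int_\R|F(\omega)|^2\,\frac{h(\omega)}{\omega}\,d\mu(\omega)>0.
\end{align*}
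Thus $Z_\beta$ has dense range for every $\beta$. Since $Z_\infty^\ast Z_\infty=1-Y$ by Proposition~\ref{propY}, the operator $Z_\infty$ is invertible. By~\eqref{eqnPW}, evaluation at a real point has norm one on $B_1$. Hence the squared Hilbert--Schmidt norm of $|h-\sgn|^{1/2}P_1$ is $\int|h-\sgn|\,d\mu<\infty$, and $Z_\beta-Z_\infty$ is of trace class. So $Z_\beta$ is a Fredholm operator of index zero with dense range, that is, it is invertible as well.

It follows that $\ker(D_1)=\lbrace0\rbrace$ and, from the polar decomposition of $Z_\beta$, that $\Lambda_1$ is unitarily equivalent to
\begin{align*}
 \theta(Z_\beta^\ast Z_\beta), \qquad \theta(x)=\frac{1-\sqrt x}{1+\sqrt x}.
\end{align*}
In view of~\eqref{eqnTrace}, the operators $Z_\beta^\ast Z_\beta$ and $1-Y'$ differ by a trace class operator. Their spectra lie in a compact subset of $(0,1]$, near which $\theta$ is analytic. By Cauchy's formula, $\theta(Z_\beta^\ast Z_\beta)-\theta(1-Y')$ is of trace class too. The Powers--St{\o}rmer inequality $\|X_1^{1/2}-X_2^{1/2}\|_2^2\leq\|X_1-X_2\|_1$ for non-negative operators \cite{post} allows us to apply (A2) from the appendix. Together with Lemma~\ref{lemReduce}, this gives $\cM_1\cong\cA(\theta(1-Y'))$. The operator $\theta(1-Y')$ has the eigenvalue $\theta(1-\kappa_n)=\lambda_n$ on $u_n$ and vanishes on the orthogonal complement of these vectors. By (A1), $\cM_1$ is the tensor product of $\cR((\lambda_n))$ with a type I factor on a separable space. The latter is absorbed, as $\cR((\lambda_n))$ has $\mathcal{B}(\ell^2)$ as a tensor factor.

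\emph{Step 4: Density and causal depth.} In the upper half-plane we have
\begin{align*}
 q(z)=-\frac{\eps}{z+\I}+\sum_{n=1}^\infty\frac{c_n\omega_nz}{\omega_n^2-z^2}.
\end{align*}
This function continues meromorphically across $\R$, and $\im q(\omega)=\eps(1+\omega^2)^{-1}>0$ away from the poles $\pm\omega_n$. Hence $\cos z-q(z)\sin z$ has no real zeros, while at the poles $m$ takes the finite values $\mp\cot\omega_n$. So $m$ continues analytically across $\R$, and $\mu$ has the real analytic density
\begin{align*}
 w(\omega)=\frac{\im m(\omega)}{\pi}=\frac{\eps\,|\psi(\omega)|^2}{\pi(1+\omega^2)}.
\end{align*}
Since $\psi$ is of bounded type in the upper half-plane, $(1+\omega^2)^{-1}\ln w(\omega)$ is integrable. Thus there is an outer function $\Phi$ in the Hardy space $H^2$ of the upper half-plane with $|\Phi(\omega)|^2=w(\omega)(1+\omega^2)^{-1}$. For $T>0$, the equation $\bar g\,w=\E^{\I T\omega}\Phi$ defines a non-zero $g\in L^2(\R;\mu)$. If $f\in C_c^\infty(-T,\infty)$, then $\E^{\I T\omega}\hat f\in H^2$ and
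\begin{align*}
 \spr{g}{\hat f}=\int_\R\E^{\I T\omega}\hat f(\omega)\Phi(\omega)\,d\omega=0.
\end{align*}
Therefore $B_T\not=\cH$ for every $T$.
\end{proof}

The last step shows that even the algebra of a half-line is smaller than $\cM_\infty$. At positive temperature, these fields thus have a horizon in the sense of \cite{geli}.

\begin{corollary}
Each of the types $\mathrm{I}_\infty$ and $\III_\lambda$, $0\leq\lambda<1$, is the type of a factor $\cM_T$ with $T<T_\ast$ for some scalar field. In particular, the exceptional set in Theorem~\ref{thmMain} cannot be omitted.
\end{corollary}

\begin{proof}
We use (A3) and (A4) from the appendix. The sequence $\lambda_n=2^{-n}$ gives type $\mathrm{I}_\infty$, and the constant sequence $\lambda_n=\lambda\in(0,1)$ gives type $\III_\lambda$. Finally, let the sequence take each value $\E^{-k!}$, $k\in\N$, exactly $\lceil\E^{k!}\rceil$ times. Connes' $T$-invariant is then the set of all $s$ for which $\sum_k(1-\cos(k!\,s))$ converges. It contains $2\pi\mathbb{Q}$, but it is not all of $\R$ by the Riemann--Lebesgue lemma. Hence the factor is of type $\III_0$.
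\end{proof}

\appendix
\section{Araki--Woods factors}\label{appAW}

Here we state the results on quasi-free representations which were used above. A systematic account is given in \cite{dege}, and the types of these factors are studied in \cite{figu}. Let $\Lambda$ be a self-adjoint operator in a separable Hilbert space with $0\leq\Lambda\leq1$ and $\ker(1-\Lambda)=\lbrace0\rbrace$. We denote by $\cA(\Lambda)$ the von Neumann algebra of the GNS representation of the Weyl relations and the state
\begin{align}\label{eqnAW}
 \begin{split}
 W(f)W(g)&=\E^{-\frac{\I}{2}\im\spr{f}{g}}W(f+g), \\
 W(f)&\mapsto\exp\bigl(-\tfrac14\|(1+\Lambda)^{1/2}(1-\Lambda)^{-1/2}f\|^2\bigr),
 \end{split}
\end{align}
where $f$ and $g$ lie in the domain of $(1-\Lambda)^{-1/2}$. For a sequence $(\lambda_n)$ in $[0,1)$, let $\cR((\lambda_n))$ be the infinite tensor product of the factors $\mathcal{B}(\ell^2)$ with respect to the states whose density matrices have the eigenvalues $(1-\lambda_n)\lambda_n^k$, $k=0,1,2,\ldots$

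\begin{itemize}
\item[(A1)] The algebra $\cA(\Lambda)$ is a factor, $\cA(0)$ is of type I, and orthogonal sums of operators correspond to tensor products of algebras. If $\Lambda$ is diagonal with eigenvalues $\lambda_n$, then $\cA(\Lambda)\cong\cR((\lambda_n))$; see \cite{arwo1}, \cite{dege}.
\item[(A2)] If $\|\Lambda\|<1$, $\|\Lambda'\|<1$ and $\Lambda^{1/2}-\Lambda'^{1/2}$ is a Hilbert--Schmidt operator, then the two states are quasi-equivalent, and hence $\cA(\Lambda)\cong\cA(\Lambda')$. This is a special case of the criteria in \cite{vand} and \cite{arya}.
\item[(A3)] The factor $\cR((\lambda_n))$ is of type $\mathrm{I}_\infty$ if $\sum_n\lambda_n<\infty$, of type $\III_\lambda$ if $\lambda_n=\lambda\in(0,1)$ for all $n$, and of type $\III_1$ if the sequence accumulates at every point of an interval; see \cite{arwo2}, \cite{con}.
\item[(A4)] If $\lambda_n>0$ and $\sup_n\lambda_n<1$, then Connes' $T$-invariant of $\cR((\lambda_n))$ consists of all $s\in\R$ with $\sum_n\lambda_n(1-\cos(s\ln\lambda_n))<\infty$. This invariant equals $\R$ for semifinite factors and is discrete for factors of type $\III_\lambda$, $0<\lambda\leq1$; see \cite{con}.
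\end{itemize}

\begin{lemma}\label{lemIII1}
If $\sigma(\Lambda)=[0,1]$, then $\cA(\Lambda)$ is the injective factor of type $\III_1$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'$ is the part of $\Lambda$ in $[1/4,1/2]$. By the Weyl--von Neumann theorem, an arbitrarily small Hilbert--Schmidt perturbation makes $\Lambda'^{1/2}$ diagonal without changing its essential spectrum. So $\cA(\Lambda')$ is of type $\III_1$ by (A1), (A2) and (A3). The tensor product of a factor of type $\III_1$ with any factor is again of type $\III_1$, and this applies to $\cA(\Lambda)\cong\cA(\Lambda')\otimes\cA(\Lambda'')$. Finally, $\cA(\Lambda)$ is generated by an increasing sequence of type I factors, which come from finite dimensional complex subspaces. Hence it is injective, and the injective factor of type $\III_1$ with separable predual is unique by Haagerup's theorem \cite{haa}.
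\end{proof}

\end{document}
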